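\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\title{Counting dyadic approximations in the middle third Cantor set without Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the natural probability measure on the middle third Cantor set, let $(x_n)$ be any sequence in $\mathbb{R}/\mathbb{Z}$, and let $0<\tau<\frac{\log 2}{2\log 3}=0.315\ldots$. We give a short elementary proof that $\mu$ almost every $x$ satisfies
$$\#\left\{1\leq n\leq N: d(2^nx,x_n)\leq n^{-\tau}\right\}\sim 2\sum_{n=1}^{N}n^{-\tau}.$$
The case $\tau=0.01$ is a theorem of Baker. In place of Fourier analysis we apply one random rotation to the whole orbit. The required variance bound then comes from counting equally spaced points in an arc.
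\end{abstract}

\section{Introduction}
A basic problem in Diophantine approximation is to decide how closely the points of a given set can be approached by rationals. Mahler \cite{Mah} raised this problem for the middle third Cantor set $C$. Its metric form concerns the measure $\mu$ obtained by restricting $\gamma$-dimensional Hausdorff measure to $C$, where
$$\gamma:=\frac{\log 2}{\log 3}=0.6309\ldots.$$
When the denominators are powers of $3$, the rationals are aligned with the construction of $C$, and a zero-one law for $\mu$ was found by Levesley, Salp, and Velani \cite{LSV}.

This paper is about denominators that are powers of $2$. Write $T_2(x)=2x \bmod 1$, and let $d$ be the usual distance on $\mathbb{R}/\mathbb{Z}$. For $\psi:\mathbb{N}\to[0,\infty)$ and $\mathbf{x}=(x_n)\in(\mathbb{R}/\mathbb{Z})^{\mathbb{N}}$, put
$$W_2(\psi,\mathbf{x}):=\left\{x\in C: d(T_2^n(x),x_n)\leq\psi(n)\textrm{ for infinitely many }n\right\}.$$
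Approximation by dyadic rationals corresponds to $\mathbf{x}=\mathbf{0}$. Cassels \cite{Cas} and Schmidt \cite{Sch} showed that the $T_2$ orbit of $\mu$ almost every point is equidistributed, and Host \cite{Host} extended this to all ergodic $\times 3$ invariant measures of positive entropy. One therefore expects these orbits to hit shrinking targets just as Lebesgue typical orbits do. The following conjecture is due to Velani for monotonic $\psi$ and $\mathbf{x}=\mathbf{0}$ (see \cite{ACY}), and to Baker \cite{Bak} in general.

\begin{conjecture}
\label{Conj}
The set $W_2(\psi,\mathbf{x})$ is $\mu$ null when $\sum_n\psi(n)$ converges, and has full $\mu$ measure when this series diverges.
\end{conjecture}

Allen, Chow, and Yu \cite{ACY} obtained the first results in both directions, and the convergence side was taken further in \cite{ABCY}. On the divergence side, the first polynomial rate was reached by Baker, who also counted the solutions.

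\begin{thm}[\cite{Bak}, Theorem 1.5]
\label{Bakerthm}
For each $\mathbf{x}\in(\mathbb{R}/\mathbb{Z})^{\mathbb{N}}$, $\mu$ almost every $x$ satisfies
$$\#\left\{1\leq n\leq N: d(T_2^n(x),x_n)\leq n^{-0.01}\right\}\sim 2\sum_{n=1}^{N}n^{-0.01}.$$
\end{thm}

Three papers from 2026 build on this. Dai, Li, Wang, and Wu \cite{DLWW} replaced $0.01$ by any positive exponent $\tau<\gamma/12=0.052\ldots$. Bandi \cite{Ban} proved that $W_2(n^{-\tau},\mathbf{0})$ has full measure for $\tau<(1-\gamma)/2=0.184\ldots$, and remarked that the method adapts to inhomogeneous counting statements. Chow and Yu \cite{CY} then proved Velani's case of Conjecture \ref{Conj} in full. Their much deeper theorem is a zero-one law for $\mathbf{x}=\mathbf{0}$, rather than an asymptotic formula for moving targets.

All of these arguments replace the targets by smooth functions and then use the infinite product formula for the Fourier transform $\hat\mu$. For instance, the proof of Theorem \ref{Bakerthm} in \cite{Bak} combines a large deviation bound for the ternary digits of $l2^n$, Jackson's inequality, and separate estimates for a mean and a variance. The shortest earlier route that we know of is Bandi's. It requires a bound for sums of cosine products, linear and bilinear averaged estimates for $\hat\mu$, and bounds for sums of Fourier coefficients with $3$-adic weights.

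Our purpose is to give a proof that needs none of these tools. At no extra cost it covers a wider range of exponents.

\begin{thm}
\label{Main thm}
Let $0<\tau<\gamma/2=0.315\ldots$ and $\mathbf{x}\in(\mathbb{R}/\mathbb{Z})^{\mathbb{N}}$. Then $\mu$ almost every $x$ satisfies
$$\#\left\{1\leq n\leq N: d(T_2^n(x),x_n)\leq n^{-\tau}\right\}\sim 2\sum_{n=1}^{N}n^{-\tau}.$$
\end{thm}

Theorem \ref{Bakerthm} is the case $\tau=0.01$. The choice $\mathbf{x}=\mathbf{0}$ gives the corresponding statement about dyadic rationals.

\begin{cor}
Let $0<\tau<\gamma/2$. Then $\mu$ almost every $x$ satisfies
$$\#\left\{1\leq n\leq N:\left|x-\frac{p}{2^n}\right|\leq\frac{1}{n^{\tau}2^n}\textrm{ for some }p\in\mathbb{Z}\right\}\sim 2\sum_{n=1}^{N}n^{-\tau}.$$
\end{cor}

The idea of the proof is that a squared error is non-negative, so its mean can be bounded by averaging over a larger space. We enlarge the space twice. First, we let the leading $k$ ternary digits of $x$ take all three values, where $3^k\asymp N$. This costs a factor $(3/2)^k\asymp N^{1-\gamma}$. Second, we rotate the whole orbit by $t$. Rotations much smaller than the targets are harmless, and allowing all $t$ costs a factor of order $N^{\tau}$. On the enlarged space the points $2^nx+t$ are nearly pairwise independent, which saves a factor of order $N^{1-\tau}/\log N$. The saving exceeds the two costs when $\tau<\gamma/2$.

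Several of these ingredients are borrowed. The use of the powers of $2$ modulo $3^k$ goes back to \cite{Cas,Sch}. Comparing a measure with the sum of its translates by multiples of $3^{-k}$ is the idea behind Host's proof \cite{Host}, where it is applied to exponential sums; see also \cite{LMP} for the role of coincidences modulo $3^k$. Obtaining pairwise independence from a random affine map is the device of Carter and Wegman \cite{CW} and of Chor and Goldreich \cite{CG}. The last step, in which the targets are dilated by $1\pm\epsilon$ and one passes to a polynomial subsequence, is standard and also appears in \cite{Bak}. What we have not seen elsewhere is the combination of Host's comparison with a random rotation, which is what removes the Fourier analysis.\\

\noindent\textbf{Notation.} For non-negative quantities, $f\ll g$ means that $f$ is at most a constant multiple of $g$, and $f\asymp g$ means $f\ll g\ll f$. An \emph{arc} is a closed ball $J=B(z,r)$ in $\mathbb{R}/\mathbb{Z}$. Its length is $|J|=\min\{1,2r\}$. We use the standard description of $\mu$ as the law of $\sum_{j\geq1}\omega_j3^{-j}$, where the digits $\omega_j$ are independent and uniform on $\{0,2\}$.

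\section{Proof of Theorem \ref{Main thm}}
We first record one fact about powers of $2$ and one fact about $\mu$. Together they give a single integral estimate, from which the theorem follows.

\subsection{Preliminary lemmas}

\begin{lemma}
\label{gcdlemma}
Let $q=3^k$ and $1\leq n\leq N\leq q/3$. Then
$$\sum_{m=1}^{N}\gcd(2^m-2^n,q)\leq (k+1)q.$$
\end{lemma}

\begin{proof}
Repeated cubing gives $4^{3^j}\equiv 1+3^{j+1} \pmod{3^{j+2}}$ for all $j\geq0$, so $4$ has order $q/3$ modulo $q$. Hence $2^1,\ldots,2^N$ have distinct squares modulo $q$, and the numbers $2^m-2^n$ in the sum lie in distinct residue classes. For each $0\leq j\leq k$, at most $q/3^j$ classes have greatest common divisor $3^j$ with $q$, and these contribute at most $q$ to the sum.
\end{proof}

\begin{lemma}
\label{digitlemma}
Let $q=3^k$ and let $F:[0,1]\to[0,\infty)$ be a Borel function. Then
$$\int F\,d\mu\leq q^{1-\gamma}\sup_{y\in[0,1]}\frac1q\sum_{a=0}^{q-1}F\left(\frac{a+y}{q}\right).$$
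\end{lemma}

\begin{proof}
Separating the first $k$ digits from the rest gives
$$\int F\,d\mu=\int 2^{-k}\sum_{a\in D}F\left(\frac{a+y}{q}\right)d\mu(y),$$
where $D$ is the set of integers $0\leq a<q$ with no ternary digit equal to $1$. Now extend the sum to all $0\leq a<q$, and note that $2^{-k}=q^{-\gamma}$.
\end{proof}

\subsection{An integral estimate}

\begin{lemma}
\label{variancelemma}
Let $N\geq2$, let $J_1,\ldots,J_N$ be arcs, and put
$$S(x,t):=\#\{1\leq n\leq N: T_2^n(x)+t\in J_n\},\qquad L:=\sum_{n=1}^N|J_n|.$$
Then, with an absolute implied constant,
$$\int\!\!\int_{\mathbb{R}/\mathbb{Z}}\left(S(x,t)-L\right)^2dt\,d\mu(x)\ll L\,N^{1-\gamma}\log N.$$
\end{lemma}

\begin{proof}
Choose $q=3^k$ with $3N\leq q<9N$, and fix $y\in[0,1]$. Let $a\in\{0,\ldots,q-1\}$ and $t\in\mathbb{R}/\mathbb{Z}$ be independent and uniformly distributed, and write
$$Z_n:=\frac{2^n(a+y)}{q}+t\in\mathbb{R}/\mathbb{Z},\qquad X:=S\left(\frac{a+y}{q},t\right)=\sum_{n=1}^N\mathbf{1}_{J_n}(Z_n).$$
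By Lemma \ref{digitlemma}, applied to $F(x)=\int(S(x,t)-L)^2\,dt$, it is enough to prove that
\begin{equation}
\label{goal}
\mathbb{E}\left[(X-L)^2\right]\leq(k+1)L.
\end{equation}

Whatever the value of $a$, the point $Z_n$ is uniform on $\mathbb{R}/\mathbb{Z}$. Thus $\mathbb{E}[X]=L$, and $Z_n$ is independent of $a$. On the other hand, the difference
$$Z_m-Z_n=\frac{(2^m-2^n)(a+y)}{q}$$
is a function of $a$ alone. It is uniform on a set of $M$ equally spaced points of $\mathbb{R}/\mathbb{Z}$, where $M=q/\gcd(2^m-2^n,q)$. So, conditionally on $Z_n$, the point $Z_m$ is also uniform on $M$ equally spaced points. At most $M|J_m|+1$ of them lie in $J_m$, and therefore
$$\mathbb{P}(Z_n\in J_n,\ Z_m\in J_m)\leq|J_n|\left(|J_m|+\frac{\gcd(2^m-2^n,q)}{q}\right).$$
This includes the case $m=n$, where $M=1$. Summing over $m$ and $n$ and using Lemma \ref{gcdlemma}, we get $\mathbb{E}[X^2]\leq L^2+(k+1)L$. Since $\mathbb{E}[X]=L$, this is \eqref{goal}.
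\end{proof}

\subsection{Completing the proof of Theorem \ref{Main thm}}

\begin{proof}[Proof of Theorem \ref{Main thm}]
Write
$$R_N(x):=\#\{1\leq n\leq N: d(T_2^n(x),x_n)\leq n^{-\tau}\},\qquad \Psi_N:=2\sum_{n=1}^Nn^{-\tau}\sim\frac{2N^{1-\tau}}{1-\tau}.$$
Fix $0<\epsilon<1/2$. From now on implied constants may depend on $\epsilon$ and $\tau$. Let $S_N^{\pm}$ and $L_N^{\pm}$ be the quantities in Lemma \ref{variancelemma} for the arcs $J_n^{\pm}=B(x_n,(1\pm\epsilon)n^{-\tau})$. For all large $n$ these arcs have length $2(1\pm\epsilon)n^{-\tau}$, so
\begin{equation}
\label{lengths}
L_N^{\pm}\sim(1\pm\epsilon)\Psi_N\asymp N^{1-\tau}.
\end{equation}
Put $\delta=\epsilon N^{-\tau}$. If $|t|\leq\delta$, then $|t|\leq\epsilon n^{-\tau}$ for every $n\leq N$, and the triangle inequality gives $S_N^-(x,t)\leq R_N(x)\leq S_N^+(x,t)$. Averaging over these $t$, we obtain
\begin{equation}
\label{sandwich}
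A_N^-(x)\leq R_N(x)\leq A_N^+(x),\qquad\textrm{where}\quad A_N^{\pm}(x):=\frac{1}{2\delta}\int_{-\delta}^{\delta}S_N^{\pm}(x,t)\,dt.
\end{equation}
We now apply the Cauchy--Schwarz inequality, extend the range of $t$ to the whole circle, and use Lemma \ref{variancelemma}:
\begin{align*}
\int\left(\frac{A_N^{\pm}}{L_N^{\pm}}-1\right)^2d\mu&\leq\frac{1}{2\delta(L_N^{\pm})^2}\int\!\!\int_{\mathbb{R}/\mathbb{Z}}\left(S_N^{\pm}(x,t)-L_N^{\pm}\right)^2dt\,d\mu(x)\\
&\ll\frac{N^{1-\gamma}\log N}{\delta L_N^{\pm}}\ll N^{2\tau-\gamma}\log N.
\end{align*}
Choose an integer $r$ with $r(\gamma-2\tau)>1$; for $\tau=0.01$ one can take $r=2$. The last bound is summable along $N_j=j^r$. Hence the series $\sum_j(A_{N_j}^{\pm}/L_{N_j}^{\pm}-1)^2$ has finite integral, and so its terms tend to zero $\mu$ almost everywhere. By \eqref{lengths} and \eqref{sandwich}, $\mu$ almost every $x$ satisfies
$$1-\epsilon\leq\liminf_{j\to\infty}\frac{R_{N_j}(x)}{\Psi_{N_j}}\leq\limsup_{j\to\infty}\frac{R_{N_j}(x)}{\Psi_{N_j}}\leq1+\epsilon.$$
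Letting $\epsilon\to0$ along a sequence shows that $R_{N_j}(x)/\Psi_{N_j}\to1$ for $\mu$ almost every $x$.

Finally, $R_N$ and $\Psi_N$ are non-decreasing in $N$, so for $N_j\leq N<N_{j+1}$ we have
$$\frac{R_{N_j}(x)}{\Psi_{N_{j+1}}}\leq\frac{R_N(x)}{\Psi_N}\leq\frac{R_{N_{j+1}}(x)}{\Psi_{N_j}}.$$
Since $\Psi_{N_{j+1}}/\Psi_{N_j}\to1$, it follows that $R_N(x)\sim\Psi_N$ for $\mu$ almost every $x$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABCY} D. Allen, S. Baker, S. Chow, H. Yu, \textit{A note on dyadic approximation in Cantor's set,} arXiv:2204.09452.
\bibitem{ACY} D. Allen, S. Chow, H. Yu, \textit{Dyadic approximation in the middle-third Cantor set,} arXiv:2005.09300.
\bibitem{Bak} S. Baker, \textit{Approximating elements of the middle third Cantor set with dyadic rationals,} arXiv:2203.12477.
\bibitem{Ban} P. Bandi, \textit{Averaged Fourier estimates and dyadic approximation on the Cantor set,} arXiv:2606.27034.
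\bibitem{CW} J. L. Carter, M. N. Wegman, \textit{Universal classes of hash functions,} J. Comput. System Sci. 18 (1979), 143--154.
\bibitem{Cas} J. W. S. Cassels, \textit{On a problem of Steinhaus about normal numbers,} Colloq. Math. 7 (1959), 95--101.
\bibitem{CG} B. Chor, O. Goldreich, \textit{On the power of two-point based sampling,} J. Complexity 5 (1989), 96--106.
\bibitem{CY} S. Chow, H. Yu, \textit{On a conjecture of Velani,} arXiv:2610.28839.
\bibitem{DLWW} X.-R. Dai, B. Li, B. Wang, Y.-F. Wu, \textit{Metric results for dyadic approximation on the middle-third Cantor set,} arXiv:2606.25305.
\bibitem{Host} B. Host, \textit{Nombres normaux, entropie, translations,} Israel J. Math. 91 (1995), 419--428.
\bibitem{LSV} J. Levesley, C. Salp, S. Velani, \textit{On a problem of K. Mahler: Diophantine approximation and Cantor sets,} Math. Ann. 338 (2007), 97--118.
\bibitem{LMP} E. Lindenstrauss, D. Meiri, Y. Peres, \textit{Entropy of convolutions on the circle,} Ann. of Math. (2) 149 (1999), 871--904.
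\bibitem{Mah} K. Mahler, \textit{Some suggestions for further research,} Bull. Austral. Math. Soc. 29 (1984), 101--108.
\bibitem{Sch} W. M. Schmidt, \textit{On normal numbers,} Pacific J. Math. 10 (1960), 661--672.
\end{thebibliography}
\end{document}
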